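\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\Cu}{{\cup}}
\newcommand{\Ca}{{\cap}}
\newcommand{\PU}{C(\mathbb{P}\mathcal{U}_X^+)}

\begin{document}

\title[Concurrent bicorrelations and the lifting property]{Approximately quantum concurrent bicorrelations and the lifting property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
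We prove that the concurrent bicorrelations of approximately quantum type are precisely those that arise from amenable traces on the C*-algebra of the projective free unitary quantum group. This answers a question of Brannan, Harris, Todorov and Turowska, and completes their tracial description of concurrent bicorrelations. The main step is to show that the universal C*-algebra of the quantum automorphism group of any finite dimensional C*-algebra, equipped with its canonical trace, has the lifting property. We deduce the lifting property for the quantum groups $S_n^+$, $O_n^+$ and $U_n^+$, for every $n$, and characterise the approximately quantum bisynchronous correlations by amenable traces on $C(S_n^+)$. We also show that a unital concurrent correlation of local, quantum, approximately quantum or quantum commuting type is a bicorrelation of the same type, and that this fails without concurrency.
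\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A recurring theme in the operator algebraic approach to non-locality is that perfectly correlated behaviour of two parties is governed by a trace, and that the physical model available to the parties is reflected in an approximation property of that trace. Synchronous correlations are the basic example. Those of quantum commuting type come from traces on a free product of finite dimensional abelian C*-algebras \cite{psstw}, and Kim, Paulsen and Schafhauser \cite{kps} showed that those of approximately quantum type come from its \emph{amenable} traces. For the bisynchronous correlations of Paulsen and Rahaman \cite{pr}, with inputs and outputs in a finite set $X$, the free product gives way to the C*-algebra $C(S_X^+)$ of the quantum permutation group.

Brannan, Harris, Todorov and Turowska \cite{bic} extended bisynchronicity to quantum inputs and outputs by introducing \emph{concurrent bicorrelations}. Let $(u_{a,x})_{a,x\in X}$ be the universal unitary matrix with unitary transpose, and let $\PU$ be the C*-algebra generated by the products $u_{x,x',a,a'} = u_{a,x}^*u_{a',x'}$. A trace $\tau$ on $\PU$ determines a channel $\Gamma_\tau$ on $M_X\otimes M_X$ by
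\begin{equation}\label{eq_Gtau}
\Gamma_\tau(\epsilon_{x,x'}\otimes\epsilon_{y,y'}) = \sum_{a,a',b,b'\in X}\tau(u_{x,x',a,a'}u_{y',y,b',b})\,\epsilon_{a,a'}\otimes\epsilon_{b,b'}.
\end{equation}
According to \cite[Theorem 6.7]{bic}, these channels are exactly the concurrent bicorrelations of quantum commuting type; the quantum and the local ones correspond to finite dimensional and to abelian traces. The approximately quantum type is missing from this result. It was observed in \cite[Remark 6.8]{bic} that $\Gamma_\tau$ is of this type when $\tau$ is amenable, and the converse was left open. Our main purpose is to prove the converse, for every finite set $X$.

The difficulty is the following. An approximately quantum concurrent bicorrelation readily yields an amenable trace on a larger C*-algebra, of which $\PU$ is a quotient. However, amenability of traces does not pass to quotients. What does pass is the weaker property of factoring through an ultrapower of the hyperfinite II$_1$ factor, and it is this property that appears in the descriptions of approximately quantum strategies through game algebras in \cite{kps} and, recently, in \cite{bctt}. We remove the difficulty by proving that
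\begin{center}
\emph{$\PU$ and $C(S_X^+)$ have the lifting property.}
\end{center}
In fact, Theorem \ref{th_LP} establishes this for the quantum automorphism group of every finite dimensional C*-algebra with its canonical trace.

To place this statement in context, we note that Fournier-Facio and Willett \cite{ffw} have proved the lifting property for the full C*-algebras of several classes of groups, among them finitely generated $3$-manifold groups, by combining permanence properties with geometric group theory. On the other hand, Ioana \cite{ioana} and Roydor \cite{roydor} have shown that $C^*(\bb F_2\times\bb F_2)$ fails even the local lifting property, so the Haagerup property is not sufficient. For free quantum groups, amenability of the Haar trace is known \cite{bcf,chir}, and Anderson-Sackaney, Brannan, Spronk and Wiersma \cite{absw} have shown that the exotic $\ell^p$-completions associated with $O_n^+$ and $U_n^+$, $n\geq 3$, fail the local lifting property. We are not aware of an earlier result on either lifting property for the universal completions, outside the nuclear cases.

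After the preliminaries in Section \ref{s_prel}, we develop the main construction in Section \ref{s_radial}. With an arbitrary matrix $\x$ of self-adjoint operators, subject to no relations, we associate a linear map $\psi_\x$ on the Hopf algebra of the quantum group, by compressing the tensor powers of $\x$ with Jones--Wenzl projections. The models for $\psi_\x$ are Haagerup's positive definite functions on free groups \cite{haagerup}, their operator-valued versions \cite{bozejko}, and Brannan's radial multipliers \cite{brannan}. The kernel $\psi_\x(a^*b)$ is in general unbounded, but we show that a triangular change of variables turns it into a power series that converges in norm whenever $\|\x\|<1$. This rests on a second order version of an estimate of Vaes and Vergnioux \cite{vv}. When $\x$ is a scalar multiple of a representation, the sum of the series is positive and \emph{invertible}, and so positivity survives small perturbations. In Section \ref{s_LP}, we combine this with a quasicentral approximate unit, in the manner of Connes and Higson \cite{ch}, to produce completely positive lifts.

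Section \ref{s_conc} contains the applications to correlations. Theorem \ref{th_main} answers the question of \cite{bic}. Its proof also shows that the bicorrelation hypothesis can be weakened to unitality, for each of the four types (Corollary \ref{c_unital}). Theorem \ref{th_bis} is the counterpart for bisynchronous correlations. The descriptions of the approximately quantum type are thus as follows.

\medskip
\begin{center}
{\footnotesize
\begin{tabular}{|l|l|}
\hline
{\bf Correlations:} & {\bf Amenable traces on:}\\ \hline
Synchronous & $\ell^\infty(X)\ast\cdots\ast\ell^\infty(X)$ \cite[Theorem 3.6]{kps}\\ \hline
Bisynchronous & $C(S_X^+)$ [Theorem \ref{th_bis}]\\ \hline
Concurrent bicorrelations & $\PU$ [Theorem \ref{th_main}]\\ \hline
\end{tabular}}
\end{center}
\medskip

Finally, Proposition \ref{p_example} exhibits a local correlation which is a no-signalling bicorrelation but not a quantum commuting bicorrelation; this answers the question in \cite[Remark 5.7]{bic} in the negative. We do not settle whether the amenable traces above can be approximated by finite dimensional ones; see Remark \ref{r_open}.

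\section{Preliminaries}\label{s_prel}

In this section we fix notation and state the results from the literature that will be used. A \emph{trace} on a C*-algebra is a tracial state, and \emph{ucp} stands for unital completely positive. We write $\odot$ for the algebraic tensor product, and $\otimes$ for the Hilbertian or the minimal one. For a finite dimensional Hilbert space $V$, we let $\cl L(V)$ be the algebra of all operators on $V$, with its usual trace $\Tr$. Matrix units are denoted by $\epsilon_{i,j}$. If $\cl C$ is a unital C*-algebra, we identify $T\in\cl L(V)$ with $T\otimes 1\in\cl L(V)\otimes\cl C$, and abbreviate $\Tr\otimes\id$ to $\Tr$.

\subsection{Correlations}

Let $X$ be a finite set. A \emph{stochastic operator matrix} on a Hilbert space $H$ is a family $E=(E_{x,x',a,a'})_{x,x',a,a'\in X}$ of operators for which the map
$$\Phi_E : M_X\to M_X\otimes\cl B(H),\qquad \Phi_E(\epsilon_{a,a'}) = (E_{x,x',a,a'})_{x,x'},$$
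is ucp. It is \emph{bistochastic} if, in addition, $\sum_x E_{x,x,a,a'}=\delta_{a,a'}I$. Two stochastic operator matrices $E$ and $F$ with mutually commuting entries, and a unit vector $\xi\in H$, define a channel $\Gamma$ on $M_X\otimes M_X$ by
\begin{equation}\label{eq_EF}
\Gamma(\epsilon_{x,x'}\otimes\epsilon_{y,y'}) = \sum_{a,a',b,b'}\langle E_{x,x',a,a'}F_{y,y',b,b'}\xi,\xi\rangle\,\epsilon_{a,a'}\otimes\epsilon_{b,b'}.
\end{equation}
These channels form the set $\cl Q_{\rm qc}$. The set $\cl Q_{\rm q}$ is obtained when $E$ and $F$ act on the two factors of a finite dimensional tensor product, $\cl Q_{\rm qa}$ is the closure of $\cl Q_{\rm q}$, and $\cl Q_{\rm loc}$ is the convex hull of the channels obtained with $H=\bb C$. Allowing only bistochastic matrices gives the sets $\cl Q^{\rm bi}_{\rm t}$ of \emph{bicorrelations} of type ${\rm t}$. All of them lie in the set $\cl Q_{\rm ns}^{\rm bi}$ of unital channels $\Gamma$ such that both $\Gamma$ and its dual are no-signalling \cite[Section 5]{bic}. A channel is \emph{concurrent} if it fixes $J_X=\frac{1}{|X|}\sum_{x,x'}\epsilon_{x,x'}\otimes\epsilon_{x,x'}$, and $\cl Q_{\rm t}^{\rm bic}$ is the set of concurrent elements of $\cl Q_{\rm t}^{\rm bi}$.

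Let $\cl C_{X,X}$ be the universal C*-algebra generated by the entries of a stochastic operator matrix. By \cite[Theorem 6.5]{tt}, a channel belongs to $\cl Q_{\rm qa}$ if and only if it has the form \eqref{eq_EF}, where $E$ and $F$ are the images of the two universal matrices in a representation of $\cl C_{X,X}\otimes\cl C_{X,X}$.

\subsection{Liftings and amenable traces}

A separable unital C*-algebra $\cl A$ has the \emph{lifting property} if every ucp map from $\cl A$ into a quotient $\cl C/\cl J$ of a unital C*-algebra has a ucp lift. Equivalently, every completely positive map $\cl A\to\cl C/\cl J$ has a completely positive lift. Separable nuclear C*-algebras and $C^*(\bb F_\infty)$ have this property, and it passes to matrix algebras over $\cl A$; see \cite[Section 13.1 and Appendix C]{bo}. It also passes to unital full free products \cite{boca}. A completely positive map that has a completely positive lift has one of the same norm. Hence, by a theorem of Arveson \cite{arveson} (see \cite[Lemma C.2]{bo}), for any separable unital $\cl A$, the liftable completely positive maps $\cl A\to\cl C/\cl J$ are closed under point-norm limits of bounded sequences.

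A trace $\tau$ on a separable unital C*-algebra $\cl A\subseteq\cl B(K)$ is \emph{amenable} if it extends to a state $\varphi$ on $\cl B(K)$ with $\varphi(aT)=\varphi(Ta)$ for $a\in\cl A$, $T\in\cl B(K)$. By \cite[Theorem 6.2.7]{bo}, this holds if and only if there are ucp maps $\phi_j:\cl A\to M_{k_j}$ with
\begin{equation}\label{eq_amen}
\tr(\phi_j(a))\to\tau(a),\qquad \|\phi_j(ab)-\phi_j(a)\phi_j(b)\|_2\to 0,\qquad a,b\in\cl A,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm of the normalised trace $\tr$.

\subsection{Quantum automorphism groups}

Let $B$ be a C*-algebra of finite dimension $N$. Its \emph{canonical trace} $\tr$ is the normalised trace of its left regular representation. Wang's algebra $\cl A_B$ \cite{wang,banica} is the universal unital C*-algebra generated by the coefficients of a unital *-homomorphism $\beta:B\to B\otimes\cl A_B$ with $(\tr\otimes\id)\beta=\tr(\cdot)1$. For $B=\ell^\infty(X)$ this is $C(S_X^+)$, the universal C*-algebra of a \emph{quantum permutation} $(p_{x,a})_{x,a}$, that is, of a matrix of projections whose rows and columns sum to $1$.

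A matrix $U=(U_{a,x})_{a,x\in X}$ of operators is a \emph{bi-unitary} if $U$ and its transpose $U^{\rm t}$ are unitary. The next fact is known (see \cite{banica} and \cite[Lemma 6.5]{bic}); we include the short argument.

\begin{lemma}\label{l_PU}
The map $\epsilon_{a,a'}\mapsto(u_{x,x',a,a'})_{x,x'}$ induces an isomorphism $\cl A_{M_X}\cong\PU$. Every unital representation of $\PU$ has the form $u_{x,x',a,a'}\mapsto U_{a,x}^*U_{a',x'}$ for a bi-unitary $U$.
\end{lemma}

\begin{proof}
The given map is a unital trace preserving *-homomorphism, and so induces a surjection $\cl A_{M_X}\to\PU$. Conversely, any unital *-homomorphism $\beta:M_X\to M_X\otimes\cl B(H)$ has the form $\beta(T)=U^*(T\otimes I)U$ with $U$ unitary. If $\beta$ preserves the trace, then $U^{\rm t}$ is an isometry. The diagonal entries of the projection $I-U^{\rm t}U^{{\rm t}*}$ add up to $|X|I-\sum_{a,x}U_{a,x}U_{a,x}^*=0$, so $U$ is a bi-unitary. Thus every representation of $\cl A_{M_X}$ factors through $\PU$ and has the stated form.
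\end{proof}

For the rest of this section and throughout Section \ref{s_radial}, we assume that $N\geq5$ and write $\cl A=\cl A_B$. Let $\delta=\sqrt N=q+q^{-1}$, where $0<q<1$. The letter $C$ denotes constants that depend only on $q$. Put
$$[j]=\frac{q^{-j}-q^j}{q^{-1}-q},\qquad d_k=[k+1],\qquad \mu_k=\frac{d_{k-1}}{d_k}.$$
Then $q^{-k}\leq d_k\leq Cq^{-k}$, $\mu_{k+1}^{-1}=\delta-\mu_k$, and $[j-i]\leq q^i[j]$ for $0\leq i\leq j$.

Let $V=L^2(B,\tr)$, and fix an orthonormal basis $(e_i)$ of self-adjoint elements of $B$. Writing $\beta(e_j)=\sum_ie_i\otimes u_{i,j}$, we obtain a unitary $u=\sum\epsilon_{i,j}\otimes u_{i,j}$ with self-adjoint entries. These entries generate a Hopf *-algebra $\cl O$, whose enveloping C*-algebra is $\cl A$. We write $\Delta$ for the comultiplication, $\varepsilon$ for the counit, and $h$ for the Haar state, which is tracial.

We use the Temperley--Lieb C*-category with loop value $\delta$. The identity on $k$ strands is $1_k$, the morphism $\Cu_i$ inserts a cup with endpoints $i$ and $i+1$, and $\Ca_i=\Cu_i^*$; thus $\|\Cu_i\|=\delta^{1/2}$. The Jones--Wenzl projection $p_k$ is the complement of the join of the range projections of $\Cu_1,\dots,\Cu_{k-1}$. It satisfies $p_k\leq 1_i\otimes p_{k-i-j}\otimes 1_j$ and Wenzl's recursion
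\begin{equation}\label{eq_wenzl}
p_k\otimes1_1=p_{k+1}+v_kv_k^*,\qquad v_k=\mu_k^{1/2}(p_k\otimes1_1)\Cu_k,\qquad v_k^*v_k=p_{k-1}.
\end{equation}
Given $k,l$ and $0\leq m\leq\min(k,l)$, we shall always write
$$a=k-m,\qquad b=l-m,\qquad \fc=1_a\otimes\fc_m\otimes1_b,$$
where $\fc_m$ consists of $m$ nested cups. By the fusion rules and the evaluation of theta nets \cite{kl}, the morphisms $\kappa_m(a,b)^{1/2}(p_k\otimes p_l)\,\fc\, p_{a+b}$ are partial isometries with initial projections $p_{a+b}$, whose final projections add up to $p_k\otimes p_l$. Here
\begin{equation}\label{eq_kappa}
\kappa_m(a,b)=\prod_{j=1}^m\frac{[a+j][b+j]}{[j][a+b+1+j]}=q^m\frac{f_m(a)f_m(b)}{f_m(0)f_m(a+b+1)},
\end{equation}
with $f_m(c)=\prod_{j=1}^m(1-q^{2c+2j})$.

For $F\in\cl L(K)\otimes\cl C$ and $F'\in\cl L(K')\otimes\cl C$, let $F\boxtimes F'=F_{1,3}F'_{2,3}\in\cl L(K\otimes K')\otimes\cl C$. For \emph{even} $k$, put $V_k=V^{\otimes k/2}$ and, for $\x\in\cl L(V)\otimes\cl C$, let $\x^{(k)}$ be the $\boxtimes$-product of $k/2$ copies of $\x$. Let $\mathsf m:V\otimes V\to V$ be the multiplication and $\eta:\bb C\to V$ the unit. By Banica's theorem \cite{banica,banica2} (see also \cite{brannan}), the Temperley--Lieb morphisms between even numbers $k$ and $l$ of strands are identified, compatibly with products, tensor products and adjoints, with the intertwiners between $u^{(k)}$ and $u^{(l)}$. Here $\Cu_i$ acts, in the appropriate position, as $\delta^{1/2}\eta$ for odd $i$ and as $\delta^{-1/2}\mathsf m^*$ for even $i$. The restrictions $u^k$ of $u^{(k)}$ to the spaces $H_k=p_kV_k$, for even $k$, form a complete list of inequivalent irreducible representations, and $\dim H_k=d_k$. We let $\chi_k=\Tr(u^k)=\chi_k^*$ and $\chi=\Tr(u)$, so that
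\begin{equation}\label{eq_char}
\chi=\chi_0+\chi_2,\qquad \chi\chi_k=\chi_{k-2}+2\chi_k+\chi_{k+2}\quad(k\geq2).
\end{equation}

For even $k$ and $T\in\cl L(V_k)$, put $u(T)=\Tr(Tu^{(k)})$. Let $\fj$ be the conjugate-linear isometry of $V_k$ that reverses the order of the factors of each basic tensor $e_{i_1}\otimes\cdots\otimes e_{i_{k/2}}$, and let $T^\dagger=\fj T\fj$. On diagrams, $\dagger$ is the left-right reflection, so $p_k^\dagger=p_k$. We have
$$u(T)u(T')=u(T\otimes T'),\qquad u(T)^*=u(T^\dagger).$$
For even $m$, we have $\fc_m=\sum_\nu \fj e_\nu\otimes e_\nu$, where $e_\nu$ runs over the basic tensors of $V_m$. Hence
\begin{equation}\label{eq_cm}
\fc_m^*(S^\dagger\otimes S')\fc_m=\Tr(S^*S'),\qquad S,S'\in\cl L(V_m).
\end{equation}
Equip $L_k=p_k\cl L(V_k)p_k$ with the inner product coming from $\Tr$. By the orthogonality relations, the maps $T\mapsto\widehat T=d_k^{1/2}u(T)$, $T\in L_k$, identify
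$$L=\bigoplus_{k\ {\rm even}}L_k$$
with $L^2(\cl A,h)$, and the algebraic direct sum with $\cl O$. For $c\in\cl A$, we denote by $R_c\in\cl B(L)$ the operator of right multiplication by $c$.

\section{Operator-valued radial maps}\label{s_radial}

In this section we introduce the maps that will serve as lifts, and reduce their complete positivity to the positivity of a bounded operator. Let $\cl C$ be a unital C*-algebra. We call $\x=\sum\epsilon_{i,j}\otimes x_{i,j}\in\cl L(V)\otimes\cl C$ \emph{real} if all $x_{i,j}$ are self-adjoint. For real $\x$, define a unital self-adjoint linear map $\psi_\x:\cl O\to\cl C$ by
\begin{equation}\label{eq_psi}
\psi_\x(u(T))=w_k\Tr(T\x^{(k)}),\quad T\in L_k,\qquad\text{where } w_k=\frac{q^{-k}}{d_k}=\frac{1-q^2}{1-q^{2k+2}}.
\end{equation}

\subsection{The shift}

We first describe the operator $R_\chi$. For this purpose it is convenient to have spaces $L_k$ for odd $k$ as well. Let $\cl M_k=\cl L(V_k)$ and $\cl M_{k+1}=\cl L(V_k)\otimes B$ for even $k$, where $B$ acts on $V$ by left multiplication. Then $\cl M_0\subseteq\cl M_1\subseteq\cdots$ is the Jones tower of $\bb C\subseteq B$ \cite{ghj}. We scale the Markov trace of $\cl M_k$ to have total mass $\delta^k$; for even $k$, it is then equal to $\Tr$. Let $\cl E_k:\cl M_k\to\cl M_{k-1}$ be $\delta$ times the trace preserving conditional expectation, so that $\cl E_k$ is the Hilbert space adjoint of the inclusion. The element $\mathsf e_k=\Cu_k\Ca_k$ lies in $\cl M_{k+1}$ and commutes with $\cl M_{k-1}$. Moreover, $p_k\in\cl M_k$ and, for $T\in\cl M_k$,
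\begin{gather*}
\Ca_kT\Cu_k=\cl E_k(T),\qquad \mathsf e_kT\mathsf e_k=\cl E_k(T)\mathsf e_k,\\
\cl E_{k+1}(\mathsf e_k)=1,\qquad \cl E_{k+1}(p_{k+1})=\mu_{k+1}^{-1}p_k.
\end{gather*}
Put $L_k=p_k\cl M_kp_k$ for all $k\geq0$, and define an operator $s$ on $\bigoplus_{k\geq0}L_k$ by
$$sT=\mu_{k+1}^{1/2}\,p_{k+1}Tp_{k+1}\in L_{k+1},\qquad T\in L_k.$$
The map $T\mapsto\mu_{k+1}^{1/2}Tp_{k+1}$ is isometric on $L_k$, so $\|s\|\leq1$. The adjoint is given by $s^*T=\mu_k^{1/2}\cl E_k(T)$ for $k\geq1$, and vanishes on $L_0$. Let $\Omega=1-ss^*$. Let $\theta$ and $\vartheta$ act on $L_k$ as the scalars $\theta_k=d_{k-1}/d_{k+1}$ and $\theta_k\theta_{k+1}$, respectively; note that $\|\vartheta\|\leq q^4$. Finally, put
$$\sigma=s^2,\qquad \Lambda_1=2-ss^*-s^*s,\qquad\Lambda_2=1-\sigma^*\sigma.$$
All these operators, other than $s$, are reduced by $L$, and after the next lemma we regard them as acting on $L$.

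\begin{lemma}\label{l_shift}
The following hold:
\begin{itemize}
\item[(i)] $\Omega\sigma=\sigma\vartheta\Omega$, \ $\Lambda_1=(1+\theta)\Omega$ \ and \ $\Lambda_2=(\theta+\vartheta(1-\theta\Omega))\Omega$;
\item[(ii)] $R_\chi=\sigma+(2-\Lambda_1)+\sigma^*$ on $L$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $T\in L_k$, $k\geq 1$. By \eqref{eq_wenzl},
$$p_{k+1}Tp_{k+1}=T-\mu_kp_k\mathsf e_kT-\mu_kT\mathsf e_kp_k+\mu_k^2\,p_k\cl E_k(T)\mathsf e_kp_k.$$
Applying $\cl E_{k+1}$, we get $(\delta-\mu_k)s^*sT=(\delta-2\mu_k)T+\mu_kss^*T$. Thus
$$1-s^*s=\theta\Omega,$$
an identity that also holds on $L_0$, where both sides vanish. It gives the formula for $\Lambda_1$, as well as $\Omega s=s(1-s^*s)=s\theta\Omega$. Using the latter relation twice, we obtain $\Omega\sigma=\sigma\vartheta\Omega$. Finally,
$\Lambda_2=(1-s^*s)+s^*(1-s^*s)s=\theta\Omega+\vartheta s^*s\,\Omega$.

(ii) Let $k$ be even and $T\in L_k$. By two applications of \eqref{eq_wenzl}, $p_k\otimes1_2$ is the sum of the final projections of the partial isometries
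$$p_{k+2},\qquad v_{k+1},\qquad (v_k\otimes1_1)p_k,\qquad (v_k\otimes1_1)v_{k-1},$$
the last two being absent when $k=0$. As these are intertwiners, $u(T)\chi=u(T\otimes1_2)$ is the sum of the elements $u(v^*(T\otimes 1_2)v)$, where $v$ runs over the list. The first three of the operators $v^*(T\otimes1_2)v$ are
$$p_{k+2}Tp_{k+2},\qquad \mu_{k+1}\cl E_{k+1}(p_{k+1}Tp_{k+1})=s^*sT,\qquad \mu_kp_k\cl E_k(T)p_k=ss^*T,$$
and the fourth lies in $L_{k-2}$. Hence $R_\chi$ is tridiagonal, with raising part $\sigma$ and diagonal part $2-\Lambda_1$. Since $R_\chi$ is self-adjoint, its lowering part is $\sigma^*$.
\end{proof}

Let $\sigma_{i,j}\in\cl B(L)$ be the raising part of the tridiagonal operator $R_{u_{i,j}}$. For $T\in L_k$, we have
\begin{align}
\sigma_{i,j}T&=(d_k/d_{k+2})^{1/2}\,p_{k+2}(T\otimes\epsilon_{j,i})p_{k+2},\nonumber\\
\sigma_{i,j}^*T&=(d_{k-2}/d_k)^{1/2}\,(\id\otimes\Tr_V)\big(T(1_{k-2}\otimes\epsilon_{i,j})\big)\qquad(k\geq2).\label{eq_sigstar}
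\end{align}
For real $\x$, put $\sigma_\x=\sum_{i,j}\sigma_{i,j}\otimes x_{i,j}\in\cl B(L)\odot\cl C$. We note that
\begin{equation}\label{eq_signorm}
\|\sigma_\x\|\leq\|\x\|.
\end{equation}
Indeed, if $\cl C\subseteq\cl B(H)$, then the restriction of $\sigma_\x$ to $L_k\otimes H$ is the isometry $T\otimes\xi\mapsto(d_k/d_{k+2})^{1/2}(T\otimes1_2)p_{k+2}\otimes\xi$, followed by left multiplication by $1_k\otimes\x^*$ and then by $p_{k+2}$.

\subsection{Differences of Jones--Wenzl projections}

For $a,b\geq0$, $0\leq i\leq a$ and $0\leq j\leq b$, let
$$Y_{i,j}=(1_i\otimes p_{a+b-i-j}\otimes1_j)(p_a\otimes p_b).$$
Part (i) of the next lemma is a form of an estimate from \cite[Appendix]{vv}. The essential point for us is part (ii), according to which the gains at the two ends multiply.

\begin{lemma}\label{l_JW}
The following hold:
\begin{itemize}
\item[(i)] $\|Y_{2,j}-Y_{0,j}\|\leq Cq^a$ if $a\geq2$, and $\|Y_{i,2}-Y_{i,0}\|\leq Cq^b$ if $b\geq2$;
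\item[(ii)] $\|Y_{0,0}-Y_{2,0}-Y_{0,2}+Y_{2,2}\|\leq Cq^{a+b}$ if $a,b\geq3$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the formula of Frenkel and Khovanov \cite{fk}:
\begin{equation}\label{eq_FK}
1_1\otimes p_{M-1}-p_M=(1_1\otimes p_{M-1})\Cu_1\sum_{r=1}^{M-1}(-1)^{r-1}\frac{[M-r]}{[M]}\Ca_r.
\end{equation}
(Since $\delta[j]=[j-1]+[j+1]$, the product of the sum with $\Cu_r$ is $1$ for $r=1$ and $0$ for $r>1$. So the two sides have the same product with each $\Cu_r$, and both annihilate $p_M$.)

If $1\leq c\leq M$, then $\Ca_r(p_c\otimes1_{M-c})=0$ for $r<c$. Therefore
\begin{equation}\label{eq_first}
\|(1_1\otimes p_{M-1}-p_M)(p_c\otimes1_{M-c})\|\leq\delta\sum_{r\geq c}q^r\leq Cq^c.
\end{equation}
Applying this with $c=a$ and $c=a-1$, we get the first estimate in (i); the second is its mirror image.

The expression in (ii) is the sum, over $i,j\in\{0,1\}$, of the expressions $Y_{i,j}-Y_{i+1,j}-Y_{i,j+1}+Y_{i+1,j+1}$. Since $p_a\otimes p_b\leq1_i\otimes p_{a-i}\otimes p_{b-j}\otimes1_j$, it suffices to estimate the one with $i=j=0$, assuming only that $a,b\geq2$. Let $M=a+b$ and $S=(-1)^{a-1}\Cu_1\Ca_a(p_a\otimes p_b)$. The only cap that does not annihilate $p_a\otimes p_b$ is $\Ca_a$. Hence \eqref{eq_FK}, for $M$ and for $M-1$, gives
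\begin{align*}
Y_{1,0}-Y_{0,0}&=\frac{[b]}{[M]}(1_1\otimes p_{M-1})S,\\
Y_{1,1}-Y_{0,1}&=\frac{[b-1]}{[M-1]}(1_1\otimes p_{M-2}\otimes1_1)S.
\end{align*}
The coefficients satisfy
$$\frac{[b]}{[M]}\leq q^a,\qquad 0\leq\frac{[b]}{[M]}-\frac{[b-1]}{[M-1]}=\frac{[a]}{[M][M-1]}\leq Cq^{a+b}.$$
Furthermore, $\|S\|\leq\delta$ and $S=(1_{a+1}\otimes p_{b-1})S$. By the mirror image of \eqref{eq_first},
$$\|(1_1\otimes p_{M-2}\otimes1_1-1_1\otimes p_{M-1})S\|\leq Cq^b.$$
Subtracting the two identities now yields the bound $Cq^{a+b}$.
\end{proof}

Let
$$\gamma_m(a,b)=q^{-m}\kappa_m(a,b)\frac{w_{a+b}}{w_{a+m}w_{b+m}}.$$
For $a,b,m\geq0$ of the same parity and $F\in\cl L(V_{a+b})\otimes\cl C$, define
\begin{equation}\label{eq_Z}
Z_{a,b,m}(F)=\sum_{\substack{i,j\in\{0,2\}\\ i\leq a,\ j\leq b}}(-1)^{(i+j)/2}\,\gamma_m(a-i,b-j)\,Y_{i,j}^*FY_{i,j}.
\end{equation}

\begin{lemma}\label{l_Z}
We have $\|Z_{a,b,m}(F)\|\leq Cq^{a+b}\|F\|$.
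\end{lemma}

\begin{proof}
We may assume that $\|F\|\leq1$. Suppose first that $a,b\geq3$. For a family $P=(P_{i,j})_{i,j\in\{0,2\}}$, depending on $a,b,m$, write $\partial_1P$ and $\partial_2P$ for its differences in $i$ and in $j$. Call the family \emph{tame} if
$$\|P\|\leq C,\qquad\|\partial_1P\|\leq Cq^a,\qquad\|\partial_2P\|\leq Cq^b,\qquad\|\partial_1\partial_2P\|\leq Cq^{a+b}.$$
A product of two tame families is tame. Indeed, this follows from the Leibniz rule, by which $\partial_1\partial_2(PP')$ is the sum of $(\partial_1\partial_2P)P'$, $(\partial_1P)(\partial_2P')$, $(\partial_2P)(\partial_1P')$ and $P(\partial_1\partial_2P')$, taken at suitable indices.

The families $(Y_{i,j}^*)$ and $(FY_{i,j})$ are tame by Lemma \ref{l_JW}. Next,
$$f_m(c)\geq\prod_{j\geq1}(1-q^{2j})>0,\qquad 0\leq1-f_m(c)\leq Cq^{2c}.$$
By \eqref{eq_kappa} and \eqref{eq_psi}, $\gamma_m(a,b)$ is therefore a product of three factors, depending on $c=a$, $c=b$ and $c=a+b$, respectively, each of which is within $Cq^{2c}$ of a number that depends only on $m$ and is at most $C$. Each factor gives a tame family, and so $(\gamma_m(a-i,b-j))$ is tame. As \eqref{eq_Z} is the double difference of the product of these families, the estimate follows.

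If $a\geq3$ and $b\leq2$, we pair the terms $i=0$ and $i=2$ for each $j$. The same bounds on first differences give $Cq^a\leq Cq^{-2}q^{a+b}$. The case $a\leq2$, $b\geq3$ is symmetric, and if $a,b\leq2$ it suffices to note that $\gamma_m$ is uniformly bounded.
\end{proof}

An element $K\in\cl L(L_l,L_k)\otimes\cl C$ is determined by its coefficients
$$K[T,T']=(\langle\,\cdot\;T',T\rangle\otimes\id)(K)\in\cl C,\qquad T\in L_k,\ T'\in L_l.$$
The following estimate is of the kind used in proofs of rapid decay \cite{vergnioux,brannan}.

\begin{lemma}\label{l_realign}
Let $k=a+m$ and $l=b+m$ be even, and let $Z\in\cl L(V_{a+b})\otimes\cl C$. The element $K$ with coefficients $K[T,T']=\Tr(\fc^*(T^\dagger\otimes T')\fc\,Z)$ satisfies $\|K\|\leq Cq^{-(a+b)/2}\|Z\|$.
\end{lemma}

\begin{proof}
Suppose that $m=0$. We may compress $Z$ to $H_a\otimes H_b$, and write $Z=(Z_{(i,i'),(j,j')})$ with respect to orthonormal bases of $H_a$ and $H_b$. Let $T^\dagger$ and $T'$ run over the corresponding matrix units. We see that, in orthonormal bases of $L_a$ and $L_b$, the matrix of $K$ has the entry $Z_{(i,i'),(j,j')}$ in row $(i,j)$ and column $(i',j')$. Fixing $j$ and $i'$ leaves a submatrix of $Z$. Thus $K$ is a $d_a\times d_b$ block matrix whose blocks have norm at most $\|Z\|$, and $\|K\|\leq(d_ad_b)^{1/2}\|Z\|$.

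Suppose that $m$ is even. Using the matrix units of $\cl L(V_m)$, write $T=\sum\epsilon_{\nu,\nu'}\otimes T_{\nu,\nu'}$ and $T'=\sum\epsilon_{\nu,\nu'}\otimes T'_{\nu,\nu'}$. Then $T_{\nu,\nu'}\in L_a$ and $T'_{\nu,\nu'}\in L_b$, and the maps $T\mapsto(T_{\nu,\nu'})$ and $T'\mapsto(T'_{\nu,\nu'})$ are isometric. By \eqref{eq_cm},
$$\fc^*(T^\dagger\otimes T')\fc=\sum_{\nu,\nu'}(T_{\nu,\nu'})^\dagger\otimes T'_{\nu,\nu'}.$$
So $K$ is a compression of a direct sum of copies of the operator considered in the first paragraph.

If $m$ is odd, then $\fc=(1_{a+1}\otimes\fc_{m-1}\otimes1_{b+1})\Cu_{a+1}$. We apply the even case to $(a+1,b+1,m-1)$ and to $\Cu_{a+1}Z\Ca_{a+1}$, which has norm at most $\delta\|Z\|$.
\end{proof}

\subsection{The defect operator}

For real $\x$, let $G(\x)$ be the self-adjoint block matrix, with blocks in $\cl L(L_l,L_k)\otimes\cl C$ for even $k$ and $l$, given by
$$G(\x)[T,T']=\psi_\x\big(\widehat T^*\,\widehat{T'}\big).$$
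It need not define a bounded operator. Set
\begin{equation}\label{eq_D}
D(\x)=(1-q^{-2}\sigma_\x)\,G(\x)\,(1-q^{-2}\sigma_\x^*);
\end{equation}
each block of this product is a sum of at most four terms.

\begin{proposition}\label{p_series}
There are linear maps $\Theta_n:\cl L(V_{2n})\to\cl B(L)$, $n\geq0$, such that, for every unital C*-algebra $\cl C$ and every real $\x\in\cl L(V)\otimes\cl C$, the elements $D_n(\x)=(\Theta_n\otimes\id)(\x^{(2n)})$ of $\cl B(L)\odot\cl C$ satisfy
$$D_0(\x)=1,\qquad\|D_n(\x)\|\leq C(n+1)\|\x\|^n,\qquad D(\x)=\sum_{n\geq0}D_n(\x)\ \text{ blockwise}.$$
If $\|\x\|<1$ and the operator $D(\x)\in\cl B(L)\otimes\cl C$ is positive, then $\psi_\x$ extends to a ucp map $\cl A\to\cl C$.
\end{proposition}

\begin{proof}
Let $T\in L_k$ and $T'\in L_l$. Decomposing $u(T^\dagger\otimes T')$ by means of the partial isometries preceding \eqref{eq_kappa}, we get
$$G(\x)[T,T']=(d_kd_l)^{1/2}\Tr\big((T^\dagger\otimes T')\Psi_{k,l}\big),$$
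where
$$\Psi_{k,l}=\sum_{m=0}^{\min(k,l)}\kappa_m(a,b)\,w_{a+b}\;\fc\,p_{a+b}\,\x^{(a+b)}p_{a+b}\,\fc^*.$$
By \eqref{eq_sigstar} and the equality $q^{-2}d_{l-2}/d_l=w_l/w_{l-2}$, for $l\geq 2$ we have
\begin{align*}
q^{-2}(G(\x)\sigma_\x^*)[T,T']&=q^{-2}\sum_{i,j}G(\x)[T,\sigma_{i,j}^*T']\,x_{i,j}\\
&=(d_kd_l)^{1/2}\frac{w_l}{w_{l-2}}\Tr\big((T^\dagger\otimes T')(\Psi_{k,l-2}\boxtimes\x)\big).
\end{align*}
Since $\dagger$ reverses the tensor factors and fixes the $\epsilon_{i,j}$, multiplication by $q^{-2}\sigma_\x$ on the left similarly replaces $\Psi_{k,l}$ by $\frac{w_k}{w_{k-2}}\,\x\boxtimes\Psi_{k-2,l}$. Thus $D(\x)[T,T']$ is obtained on replacing $\Psi_{k,l}$ by
$$w_kw_l\sum_{\substack{i,j\in\{0,2\}\\ i\leq k,\ j\leq l}}\frac{(-1)^{(i+j)/2}}{w_{k-i}w_{l-j}}\;\x^{(i)}\boxtimes\Psi_{k-i,l-j}\boxtimes\x^{(j)}.$$
The term of index $m$ occurs in $\Psi_{k-i,l-j}$ exactly when $i\leq a$ and $j\leq b$. Its contribution to $\x^{(i)}\boxtimes\Psi_{k-i,l-j}\boxtimes\x^{(j)}$ is then
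$$\kappa_m(a-i,b-j)\,w_{a+b-i-j}\;\fc\,P\,\x^{(a+b)}P\,\fc^*,\qquad P=1_i\otimes p_{a+b-i-j}\otimes1_j.$$
The operator $\fc^*(T^\dagger\otimes T')\fc$ is unchanged by multiplication by $p_a\otimes p_b$ on either side. Collecting the terms with the same $m$, we arrive at
\begin{multline}\label{eq_Dblock}
D(\x)[T,T']\\ =\sum_{m=0}^{\min(k,l)}(d_kd_l)^{1/2}w_kw_l\,q^m\Tr\big(\fc^*(T^\dagger\otimes T')\fc\;Z_{a,b,m}(\x^{(a+b)})\big).
\end{multline}

Replace $\x^{(a+b)}$ in the $m$-th summand by an arbitrary $F\in\cl L(V_{a+b})\otimes\cl C$. By Lemmas \ref{l_Z} and \ref{l_realign}, the resulting element of $\cl L(L_l,L_k)\otimes\cl C$ has norm at most
$$C\,q^{-m-(a+b)/2}\cdot q^m\cdot q^{-(a+b)/2}\cdot q^{a+b}\,\|F\|=C\|F\|.$$
For fixed $a$ and $b$, these elements occupy the positions $(a+m,b+m)$, which lie on a single diagonal. Together they therefore define an operator of norm at most $C\|F\|$. Summing over the $2n+1$ pairs $(a,b)$ with $a+b=2n$, we obtain a map $\Theta_n$ of completely bounded norm at most $C(n+1)$, and \eqref{eq_Dblock} says that $D(\x)=\sum_nD_n(\x)$. Since $\psi_0=h(\cdot)1$, we have $D_0(\x)=D(0)=1$.

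Suppose that $\|\x\|<1$ and $D(\x)\geq0$, and let $\cl C\subseteq\cl B(H)$. As $\sigma_\x^*$ lowers the degree, $1-q^{-2}\sigma_\x^*$ is a bijection of $\cl O\odot H$. By \eqref{eq_D}, the form $(c'\otimes\xi',c\otimes\xi)\mapsto\langle\psi_\x(c^*c')\xi',\xi\rangle$ on $\cl O\odot H$ is positive. Left multiplication by $u_{i,j}$ is contractive for this form, because $\sum_iu_{i,j}^*u_{i,j}=1$. Stinespring's construction thus realises $\psi_\x$ as a compression of a *-representation of $\cl O$ by bounded operators, and such a representation extends to $\cl A$.
\end{proof}

We next consider $\x=tu$. Since $\cl B(L)$ is not exact, in Section \ref{s_LP} we will meet representations of $\cl B(L)\odot\cl A$ that are not known to be continuous for the minimal norm. The next statement allows for this.

\begin{proposition}\label{p_exact}
Let $\lambda$ be a unital *-representation of $\cl B(L)\odot\cl A$ such that $\|\lambda(\sigma_u)\|\leq1$ and $\|\lambda(D_n(u))\|\leq C(n+1)$ for all $n$. Then, for $0\leq t<1$, the operator $\sum_{n}t^n\lambda(D_n(u))$ is positive and invertible.
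\end{proposition}

\begin{proof}
Represent $\cl A$ faithfully on a Hilbert space $H$. Let $W$ be the unitary on $L\otimes H$ given, in Sweedler notation, by $W(c\otimes\xi)=c_{(1)}\otimes c_{(2)}\xi$, $c\in\cl O$. It is reduced by each $L_k\otimes H$. Put $\alpha(S)=W^*(S\otimes1)W$ for $S\in\cl B(L)$. Since $\sum_ju_{r,j}u_{i,j}=\delta_{r,i}$, we have
$$W\sum_{i,j}cu_{i,j}\otimes u_{i,j}\xi=\sum_{i,j,r}c_{(1)}u_{i,r}\otimes c_{(2)}u_{r,j}u_{i,j}\xi=c_{(1)}\chi\otimes c_{(2)}\xi,$$
that is, $\alpha(R_\chi)=\sum_{i,j}R_{u_{i,j}}\otimes u_{i,j}$. Comparing raising and diagonal parts, and using Lemma \ref{l_shift} (ii), we see that $\alpha(\sigma)=\sigma_u$ and $\alpha(\Lambda_1)\in\cl B(L)\odot\cl A$.

Let $\cl D\subseteq\cl B(L)$ be the *-algebra generated by $\sigma$, $\Lambda_1$, and the bounded operators that are scalar on each $L_k$. For an operator $S$ of the last kind, $\alpha(S)=S\otimes1$. Hence $\alpha(\cl D)\subseteq\cl B(L)\odot\cl A$, and $\rho=\lambda\circ\alpha$ is a *-representation of $\cl D$ with $\|\rho(\sigma)\|\leq1$ and $\|\rho(\vartheta)\|\leq q^4$. By Lemma \ref{l_shift} (i), $\Omega\in\cl D$, $\Omega\sigma^j=(\sigma\vartheta)^j\Omega$, and the self-adjoint elements $\Lambda_1$ and $\Lambda_2$ belong to $\cl D\Omega$. Consequently, there is a constant $C_\rho$ such that
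\begin{equation}\label{eq_decay}
\|\rho(\sigma^{*i}\Lambda_e\sigma^j)\|\leq C_\rho\,q^{4\max(i,j)}\leq C_\rho\,q^{2(i+j)},\qquad i,j\geq0,\ e=1,2.
\end{equation}
Write $\zeta=q^{-2}t$, and consider the power series in $t$, with coefficients in $\cl D$,
$$Q(t)=1+\sum_{i,j\geq0}\zeta^{i+j}\sigma^{*i}(\zeta\Lambda_1+\zeta^2\Lambda_2)\sigma^j=\sum_{n\geq0}t^nQ_n.$$
By \eqref{eq_decay}, the series $\sum_nt^n\rho(Q_n)$ converges absolutely for $|t|<1$.

Now let $t$ be real and close to $0$, and put $g=\sum_{k\ {\rm even}}\zeta^{k/2}\chi_k\in\cl A$. The map $\psi_{tu}$ multiplies the coefficients of $u^k$ by $\zeta^{k/2}/d_k$, so $\psi_{tu}=(h(\cdot\,g)\otimes\id)\Delta$ by the orthogonality relations. In other words, $G(tu)=\alpha(R_g)$. By \eqref{eq_char}, $((1+\zeta)^2-\zeta\chi)g=1+\zeta$, while Lemma \ref{l_shift} (ii) gives
\begin{align*}
(1+\zeta)^2-\zeta R_\chi&=(1-\zeta\sigma^*)(1-\zeta\sigma)+\zeta\Lambda_1+\zeta^2\Lambda_2\\
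&=(1-\zeta\sigma^*)\,Q(t)\,(1-\zeta\sigma).
\end{align*}
It follows that
$$D(tu)=\alpha\big((1-\zeta\sigma)R_g(1-\zeta\sigma^*)\big)=(1+\zeta)\,\alpha(Q(t))^{-1}.$$
As this holds for all small real $t$, we obtain the identity
$$\Big(\sum_nt^nD_n(u)\Big)\Big(\sum_nt^n\alpha(Q_n)\Big)=1+q^{-2}t$$
between formal power series with coefficients in $\cl B(L)\odot\cl A$. Apply $\lambda$ to the coefficients. Both series then converge absolutely for $0\leq t<1$, and so the self-adjoint operator $\sum_nt^n\lambda(D_n(u))$ is right invertible, hence invertible. It depends continuously on $t$ and equals $1$ at $t=0$. It is therefore positive for all $t\in[0,1)$.
\end{proof}

\section{The lifting property}\label{s_LP}

In this section we prove the main operator algebraic result of the paper.

\begin{theorem}\label{th_LP}
For every finite dimensional C*-algebra $B$, the C*-algebra $\cl A_B$ has the lifting property. In particular, $\PU$ and $C(S_X^+)$ have the lifting property for every finite set $X$.
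\end{theorem}

\begin{proof}
If $\dim B\leq4$, the quantum group is coamenable \cite{banica}, and so $\cl A_B$ is nuclear \cite{bt}. We therefore assume that $N=\dim B\geq5$. Let $\cl C=C^*(\bb F_\infty)$, and let $\pi:\cl C\to\cl A=\cl A_B$ be a surjective *-homomorphism, with kernel $\cl J$. Call a completely positive map $\cl A\to\cl A$ \emph{liftable} if it has a completely positive lift through $\pi$. Since $\cl C$ has the lifting property, it suffices to show that $\id_{\cl A}$ is liftable.

\smallskip
\noindent\emph{Step 1: for $0<r<1$, the map $\psi_{ru}$ extends to a liftable ucp map.}

Let $(z_\nu)_{\nu\in\bb N}$ be an approximate unit of $\cl J$ that is quasicentral in $\cl C$. The matrix $u$ has a real lift $\y\in\cl L(V)\otimes\cl C$. The matrices $(1-z_\nu)\y(1-z_\nu)$ are again real lifts, and their norms tend to $\|u\|=1$. Thus $u$ has real lifts of norm arbitrarily close to $1$, and we may assume that $r\|\y\|<1$. Put
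$$\x_\nu=r(1-z_\nu)\y(1-z_\nu).$$
Each $\x_\nu$ is a real lift of $ru$, so $\pi\circ\psi_{\x_\nu}=\psi_{ru}$, and $\|\x_\nu\|\leq r\|\y\|<1$. By Proposition \ref{p_series}, it is enough to show that $D(\x_\nu)\geq0$ for some $\nu$.

In the quotient $\ell^\infty(\bb N,\cl B(L)\otimes\cl C)/c_0(\bb N,\cl B(L)\otimes\cl C)$, let $\cl R$ be the C*-subalgebra generated by the constant sequences and the class $f$ of $(1\otimes(1-z_\nu))_\nu$. Then $f$ is a central positive contraction in $\cl R$, and $f(1\otimes c)=0$ for $c\in\cl J$. Each $D_n$ is a homogeneous polynomial of degree $n$ with coefficients in $\cl B(L)$, and the series $\sum_nD_n(\x_\nu)$ converges uniformly in $\nu$. Hence the class of the sequence $(D(\x_\nu))_\nu$ is the self-adjoint element
$$\mathbf D=\sum_{n\geq0}(rf^2)^nD_n(\y)\in\cl R.$$

Let $\lambda$ be an irreducible representation of $\cl R$. Then $\lambda(rf^2)$ is a scalar $t\in[0,r]$. If $t=0$, then $\lambda(\mathbf D)=1$. If $t>0$, then $\lambda$ annihilates $1\otimes\cl J$, and so induces a unital *-representation $\dot\lambda$ of $\cl B(L)\odot\cl A$. For \emph{every} real lift $\y'$ of $u$, we have
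$$\dot\lambda(\sigma_u)=\lambda(\sigma_{\y'}),\qquad\dot\lambda(D_n(u))=\lambda(D_n(\y')).$$
Letting $\|\y'\|$ tend to $1$ in \eqref{eq_signorm} and in Proposition \ref{p_series}, we see that $\dot\lambda$ satisfies the hypotheses of Proposition \ref{p_exact}. Thus $\lambda(\mathbf D)=\sum_nt^n\dot\lambda(D_n(u))$ is positive and invertible.

As this holds in every irreducible representation, $\mathbf D$ is positive and invertible. It follows that $D(\x_\nu)\geq0$ for all large $\nu$.

\smallskip
\noindent\emph{Step 2: the identity map is liftable.}

As $r\to1$, the ucp maps $\psi_{ru}$ converge to $\psi_u$ on $\cl O$. By Arveson's theorem, $\psi_u$ extends to a liftable ucp map. It multiplies the coefficients of $u^k$ by $w_k$, and so $\psi_u=(\omega\otimes\id)\Delta$, where $\omega=\varepsilon\circ\psi_u$ is a state. We have $w_k=1-q^2+q^{k+2}/d_k$, and the characters $\chi_k$ are orthonormal in $L$. Hence
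\begin{equation}\label{eq_omega}
|\omega(c)-(1-q^2)\varepsilon(c)|=\Big|\sum_{k\ {\rm even}}q^{k+2}h(c\chi_k)\Big|\leq C\|c\|_L,\qquad c\in\cl O.
\end{equation}

Let $c\in\cl O$. Using the antipode, we can write $c\otimes1=\sum_i\Delta(c_i)(1\otimes b_i)$, a finite sum with $c_i,b_i\in\cl O$. Then
$$\Phi_c(y):=(\omega(c^*\cdot c)\otimes\id)\Delta(y)=\sum_{i,i'}b_i^*\,\psi_u(c_i^*yc_{i'})\,b_{i'},\qquad y\in\cl A.$$
Lifting $\psi_u$ and the elements $b_i$, we see that $\Phi_c$ is liftable. Now take $c=(\chi/N)^j$. This is a self-adjoint contraction with $\varepsilon(c)=1$. Since $\|s\|\leq1$, Lemma \ref{l_shift} (ii) gives $\|R_\chi\|\leq4$, and so $\|cyc\|_L\leq(4/N)^j\|y\|$. By \eqref{eq_omega}, $\omega(cyc)\to(1-q^2)\varepsilon(y)$ as $j\to\infty$, for every $y\in\cl O$. Thus the contractions $\Phi_c$ converge to $(1-q^2)\id_{\cl A}$ in the point-norm topology, and a second application of Arveson's theorem completes the proof.
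\end{proof}

Recall that $C(O_n^+)$ is the universal C*-algebra generated by the entries of an $n\times n$ unitary matrix $(o_{a,x})$ with self-adjoint entries, and that $C(U_n^+)$ is the universal C*-algebra of an $n\times n$ bi-unitary $(u_{a,x})$. The relations between them used below go back to \cite{banica0}.

\begin{corollary}\label{c_OU}
The C*-algebras $C(O_n^+)$ and $C(U_n^+)$ have the lifting property for every $n$.
\end{corollary}

\begin{proof}
A separable unital C*-algebra has the lifting property if its identity map factors, by completely positive maps, through an algebra with this property. Let $X=\{1,\dots,n\}$. There is a *-homomorphism
$$\varrho:C(O_n^+)\to M_2(C(U_n^+)),\qquad \varrho(o_{a,x})=\begin{pmatrix}0&u_{a,x}^*\\ u_{a,x}&0\end{pmatrix}.$$
Let $\cl F$ be the fixed point algebra of the automorphism $o_{a,x}\mapsto-o_{a,x}$, and let $\bb E$ be the associated expectation onto $\cl F$. The surjection $\PU\to\cl F$, $u_{x,x',a,a'}\mapsto o_{a,x}o_{a',x'}$, is an isomorphism, since the upper left corner of $\varrho$ is a left inverse. Put $y_0=1$ and $y_a=o_{a,1}$ for $a\in X$. As $\sum_{a\in X}y_a^2=1$, by considering even and odd elements separately we obtain
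$$c=\frac12\sum_{i,j=0}^ny_i\,\bb E(y_icy_j)\,y_j,\qquad c\in C(O_n^+).$$
Thus the identity of $C(O_n^+)$ factors through $M_{n+1}(\cl F)$, and Theorem \ref{th_LP} applies.

It follows that $C(\bb T)\ast C(O_n^+)$ has the lifting property. Let $z$ be the unitary generator of $C(\bb T)$. Map $C(U_n^+)$ into the free product by $u_{a,x}\mapsto zo_{a,x}$, and extend $\varrho$ to the free product by $\varrho(z)=\epsilon_{1,2}+\epsilon_{2,1}$. The composition sends $u_{a,x}$ to ${\rm diag}(u_{a,x},u_{a,x}^*)$, and its upper left corner is the identity of $C(U_n^+)$.
\end{proof}

As in the case of groups \cite{ffw}, the lifting property yields a stability statement that is uniform in the dimension.

\begin{corollary}\label{c_stab}
Let $\|\cdot\|_\bullet$ be either the operator norm or the normalised Hilbert--Schmidt norm. For every finite set $X$ and every $\epsilon>0$, there exists $\epsilon'>0$ with the following property. If $d\in\bb N$ and $P_{x,a}\in M_d$ are self-adjoint contractions such that, for all $x,a\in X$,
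$$\|P_{x,a}^2-P_{x,a}\|_\bullet\leq\epsilon',\qquad\Big\|\sum_{b}P_{x,b}-1\Big\|_\bullet\leq\epsilon',\qquad\Big\|\sum_{y}P_{y,a}-1\Big\|_\bullet\leq\epsilon',$$
then there are a quantum permutation $(P'_{x,a})$ on a Hilbert space $K$ and an isometry $S:\bb C^d\to K$ with $\|P_{x,a}-S^*P'_{x,a}S\|_\bullet\leq\epsilon$ for all $x,a$.
\end{corollary}

\begin{proof}
A sequence of counterexamples with $\epsilon'\to0$ defines a *-homomorphism from $C(S_X^+)$ into the quotient of $\prod_jM_{d_j}$ by the ideal of $\|\cdot\|_\bullet$-null sequences. By Theorem \ref{th_LP}, it has a ucp lift. The Stinespring dilations of the coordinates of this lift give a contradiction.
\end{proof}

\section{Concurrent bicorrelations}\label{s_conc}

In this section we apply Theorem \ref{th_LP} to correlations. We fix a finite set $X$ and let $n=|X|$.

\subsection{The approximately quantum type}

The first lemma is standard (cf.\ \cite[Chapter 6]{bo}); it is the only place in this section where the lifting property is used.

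\begin{lemma}\label{l_descend}
Let $\pi:\cl C\to\cl A$ be a surjective *-homomorphism of separable unital C*-algebras, where $\cl A$ has the lifting property. If $\tau$ is a trace on $\cl A$ such that $\tau\circ\pi$ is amenable, then $\tau$ is amenable.
\end{lemma}

\begin{proof}
Let $\psi:\cl A\to\cl C$ be a ucp right inverse of $\pi$, and let the maps $\phi_j$ satisfy \eqref{eq_amen} for $\tau\circ\pi$. If $c\in\ker\pi$, then $\|\phi_j(c)\|_2^2\leq\tr(\phi_j(c^*c))\to0$. Applying this to $c=\psi(ab)-\psi(a)\psi(b)$, we see that the maps $\phi_j\circ\psi$ satisfy \eqref{eq_amen} for $\tau$.
\end{proof}

The next lemma follows the arguments of \cite[Section 4]{sync} and \cite[Theorem 6.7]{bic}, but it does not assume that the operator matrices are bistochastic.

\begin{lemma}\label{l_trace}
Let $\Gamma$ be given by \eqref{eq_EF}, where $E$ and $F$ are stochastic and $\xi$ is cyclic for the algebra generated by their entries. Suppose that $\Gamma$ is unital and concurrent, and let $\cl N$ be the von Neumann algebra generated by the entries of $E$. Then
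\begin{itemize}
\item[(i)] $\tau_\xi=\langle\,\cdot\,\xi,\xi\rangle$ is a faithful trace on $\cl N$, and the entries of $F$ generate $\cl N'$;
\item[(ii)] $E$ and $F$ are bistochastic;
\item[(iii)] there is a *-homomorphism $\rho:\PU\to\cl N$ such that $\rho(u_{x,x',a,a'})=E_{x,x',a,a'}$, and $\Gamma=\Gamma_\tau$ for $\tau=\tau_\xi\circ\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\iota$ for a quadruple $(x,x',a,a')$, and note that $E_{x,x',a,a'}^*=E_{x',x,a',a}$, and likewise for $F$. By the Schwarz inequality,
\begin{equation}\label{eq_schwarz}
\Phi_E(\epsilon_{a,a'})^*\Phi_E(\epsilon_{a,a'})\leq\Phi_E(\epsilon_{a',a'}).
\end{equation}
Taking the trace over $M_X$ and summing over $a$ and $a'$, we get $\sum_\iota E_\iota^*E_\iota\leq n^2$. Similarly, $\sum_\iota F_\iota F_\iota^*\leq n^2$. On the other hand,
$$\sum_\iota\langle E_\iota\xi,F_\iota^*\xi\rangle=n^2\Tr(\Gamma(J_X)J_X)=n^2.$$
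Therefore $\sum_\iota\|E_\iota\xi\|^2=n^2$, and $E_\iota\xi=F_\iota^*\xi$, $E_\iota^*\xi=F_\iota\xi$ for every $\iota$. For $S\in\cl N$, we thus have $F_\iota S\xi=SE_\iota^*\xi$ and
$$\tau_\xi(SE_\iota)=\langle F_\iota^*S\xi,\xi\rangle=\langle S\xi,E_\iota^*\xi\rangle=\tau_\xi(E_\iota S).$$
So $\xi$ is a cyclic trace vector for $\cl N$, hence separating, and $F_\iota=JE_\iota J$, where $J$ is the modular conjugation. This proves (i).

Since $\tau_\xi(\sum_\iota E_\iota^*E_\iota)=n^2$ and $\tau_\xi$ is faithful, equality holds in \eqref{eq_schwarz} for all $a,a'$. Thus $\Phi_E$ is a *-homomorphism. Put $S_{a,a'}=\sum_xE_{x,x,a,a'}$. The unitality of $\Gamma$ says that
$$\tau_\xi(S_{a,a'}S_{b,b'}^*)=\delta_{a,a'}\delta_{b,b'}.$$
By faithfulness, $S_{a,a'}=0$ for $a\neq a'$, and $S_{a,a}=S_{b,b}$ for all $a,b$. As $\sum_aS_{a,a}=n$, we get $S_{a,a'}=\delta_{a,a'}I$. Hence $E$ is bistochastic, and so is $F$, because $F_\iota=JE_\iota J$. In particular, $\Phi_E$ preserves the trace, and Lemma \ref{l_PU} provides $\rho$. Finally, $F_{y,y',b,b'}\xi=E_{y',y,b',b}\xi$, which turns \eqref{eq_EF} into \eqref{eq_Gtau}.
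\end{proof}

\begin{theorem}\label{th_main}
Let $X$ be a finite set. For a linear map $\Gamma$ on $M_X\otimes M_X$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma\in\cl Q_{\rm qa}^{\rm bic}$;
\item[(ii)] $\Gamma\in\cl Q_{\rm qa}$, and $\Gamma$ is unital and concurrent;
\item[(iii)] $\Gamma=\Gamma_\tau$ for an amenable trace $\tau$ on $\PU$;
\item[(iv)] $\Gamma$ is concurrent, and is a limit of channels of the form \eqref{eq_EF} with
$$E_{x,x',a,a'}=U_{a,x}^*U_{a',x'}\otimes I,\qquad F_{y,y',b,b'}=I\otimes\tilde U_{b,y}^*\tilde U_{b',y'},$$
where $U$ and $\tilde U$ are bi-unitaries on Hilbert spaces $K$ and $\tilde K$, and $\xi\in K\odot\tilde K$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is immediate from the definitions.

(ii)$\Rightarrow$(iii) There is a representation $\pi_1\times\pi_2$ of the minimal tensor product $\cl C_{X,X}\otimes\cl C_{X,X}$ which, together with a unit vector $\xi$, realises $\Gamma$. We may assume that $\xi$ is cyclic. Let $\cl N$, $\rho$ and $\tau$ be as in Lemma \ref{l_trace}, and let $\pi:\cl C_{X,X}\to\PU$ be the canonical surjection. Then $\Gamma=\Gamma_\tau$ and $\pi_1=\rho\circ\pi$.

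Represent $\cl C_{X,X}$ faithfully on a Hilbert space $K$. By Arveson's extension theorem, $\pi_1\times\pi_2$ extends to a ucp map on $\cl B(K)\otimes\cl C_{X,X}$, whose multiplicative domain contains $\cl C_{X,X}\otimes\cl C_{X,X}$. Its restriction $\Phi$ to $\cl B(K)\otimes1$ extends $\pi_1$, is a $\cl C_{X,X}$-bimodule map, and takes values in $\pi_2(\cl C_{X,X})'=\cl N$. The state $\tau_\xi\circ\Phi$ therefore shows that $\tau\circ\pi$ is amenable. By Theorem \ref{th_LP} and Lemma \ref{l_descend}, $\tau$ is amenable.

(iii)$\Rightarrow$(iv) We have $\sum_{x,x'}u_{x,x',a,a'}u_{x',x,b',b}=\delta_{a,b}\delta_{a',b'}1$, so $\Gamma_\tau$ is concurrent. Let the maps $\phi_j:\PU\to M_{k_j}$ satisfy \eqref{eq_amen}. By Stinespring's theorem and Lemma \ref{l_PU}, for each $j$ there is a bi-unitary $U$ on a Hilbert space $K\supseteq\bb C^{k_j}$ such that $\phi_j(u_{x,x',a,a'})$ is the compression of $U_{a,x}^*U_{a',x'}$. Let $\tilde K$ be the conjugate space of $K$, let $\tilde U_{b,y}$ be the conjugate of the operator $U_{b,y}$, and let $\xi=k_j^{-1/2}\sum_{i=1}^{k_j}e_i\otimes\bar e_i$. Then $\tilde U$ is a bi-unitary, and the coefficients of the resulting channel are
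$$\tr\big(\phi_j(u_{x,x',a,a'})\phi_j(u_{y,y',b,b'})^*\big).$$
By \eqref{eq_amen}, they converge to $\tau(u_{x,x',a,a'}u_{y',y,b',b})$.

(iv)$\Rightarrow$(i) The matrices $E$ and $F$ in (iv) are bistochastic, and so are their compressions. Compressing to finite dimensional subspaces of $K$ and $\tilde K$ whose tensor product contains $\xi$, we see that the approximating channels lie in $\cl Q_{\rm q}^{\rm bi}$.
\end{proof}

\begin{corollary}\label{c_unital}
For ${\rm t}\in\{{\rm loc},{\rm q},{\rm qa},{\rm qc}\}$, we have
$$\cl Q_{\rm t}^{\rm bic}=\{\Gamma\in\cl Q_{\rm t}:\Gamma(I)=I\text{ and }\Gamma(J_X)=J_X\}.$$
\end{corollary}

\begin{proof}
One inclusion is clear. Let $\Gamma$ belong to the right hand side. The case ${\rm t}={\rm qa}$ is part of Theorem \ref{th_main}. In the other cases, restrict a realisation of $\Gamma$ to the cyclic subspace of $\xi$. By Lemma \ref{l_trace}, $\Gamma\in\cl Q_{\rm qc}^{\rm bic}$ and $\Gamma=\Gamma_\tau$, where $\tau$ factors through $\cl N$. If ${\rm t}={\rm q}$ (resp.\ ${\rm t}={\rm loc}$), the realisation can be chosen so that $\cl N$ is finite dimensional (resp.\ abelian), and then $\Gamma\in\cl Q_{\rm t}^{\rm bic}$ by \cite[Theorem 6.7]{bic}.
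\end{proof}

\subsection{Bisynchronous correlations}

A classical correlation $p$ with inputs and outputs in $X$ is \emph{bisynchronous} if $p(a,b|x,y)=0$ whenever exactly one of the equalities $x=y$ and $a=b$ holds. Let $\cl A_{X,X}$ be the universal C*-algebra generated by projections $e_{x,a}$ with $\sum_ae_{x,a}=1$ for each $x\in X$. By \cite[Theorem 3.6]{kps}, a synchronous correlation $p$ is approximately quantum if and only if $p(a,b|x,y)=\tilde\tau(e_{x,a}e_{y,b})$ for an amenable trace $\tilde\tau$ on $\cl A_{X,X}$. The last assertion of the next theorem extends \cite[Proposition 6.9]{bic} to the approximately quantum type.

\begin{theorem}\label{th_bis}
A bisynchronous correlation $p$ with inputs and outputs in $X$ is approximately quantum if and only if there is an amenable trace $\tau$ on $C(S_X^+)$ such that
$$p(a,b|x,y)=\tau(p_{x,a}p_{y,b}),\qquad x,y,a,b\in X.$$
In this case, there exists $\Gamma\in\cl Q_{\rm qa}^{\rm bic}$ such that, for all $x,y\in X$, the diagonal of $\Gamma(\epsilon_{x,x}\otimes\epsilon_{y,y})$ is $(p(a,b|x,y))_{a,b}$.
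\end{theorem}

\begin{proof}
By \eqref{eq_amen}, the composition of an amenable trace with a unital *-homomorphism is amenable; this gives sufficiency. Conversely, let $\tilde\tau$ be an amenable trace on $\cl A_{X,X}$ that represents $p$, and let $P_{x,a}$ be the image of $e_{x,a}$ in its GNS representation. For $x\neq y$, we have $\tilde\tau(e_{x,a}e_{y,a})=0$, and hence $P_{x,a}P_{y,a}=0$. The $n$ operators $\sum_xP_{x,a}$, $a\in X$, are therefore projections. They add up to $nI$, so each of them equals $I$. Thus $\tilde\tau$ factors through a trace $\tau$ on $C(S_X^+)$, which is amenable by Theorem \ref{th_LP} and Lemma \ref{l_descend}.

For the last assertion, compose $\tau$ with the *-homomorphism $\PU\to C(S_X^+)$ given by $u_{x,x',a,a'}\mapsto p_{x,a}p_{x',a'}$, and apply Theorem \ref{th_main}.
\end{proof}

\begin{remark}\label{r_open}
\rm
The Hilbert spaces in Corollary \ref{c_stab} and in Theorem \ref{th_main} (iv) may be infinite dimensional, and the approximating channels in the latter need not be concurrent. Our results therefore do not decide whether $\cl Q_{\rm q}^{\rm bic}$ is dense in $\cl Q_{\rm qa}^{\rm bic}$, nor the corresponding problem for bisynchronous correlations posed in \cite[Section 5]{pr}.
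\end{remark}

\subsection{The role of concurrency}

It was asked in \cite[Remark 5.7]{bic} whether $\cl Q_{\rm qc}^{\rm bi}=\cl Q_{\rm qc}\cap\cl Q_{\rm ns}^{\rm bi}$. By Corollary \ref{c_unital}, the two sets have the same concurrent elements. We finish by showing that they are nevertheless different. The example is a local correlation whose reverse contains a Popescu--Rohrlich box \cite{prbox}.

\begin{proposition}\label{p_example}
If $|X|=4$, then $\cl Q_{\rm loc}\cap\cl Q_{\rm ns}^{\rm bi}\not\subseteq\cl Q_{\rm qc}^{\rm bi}$.
\end{proposition}

\begin{proof}
Let $X=\bb Z_2\times\bb Z_2$, and put
$$p(a,b|x,y)=\begin{cases}1/8&\text{if }a_1+b_1+a_2b_2=x_1+y_1,\\0&\text{otherwise.}\end{cases}$$
Let $\Gamma(\epsilon_{x,x'}\otimes\epsilon_{y,y'})=\delta_{x,x'}\delta_{y,y'}\sum_{a,b}p(a,b|x,y)\,\epsilon_{a,a}\otimes\epsilon_{b,b}$. To realise $p$, the parties choose uniformly one of the eight pairs $(c,c')\in X\times X$ with $c_1+c_1'=c_2c_2'$, and answer $a=(c_1+x_1,c_2)$ and $b=(c_1'+y_1,c_2')$. Thus $\Gamma\in\cl Q_{\rm loc}$. Since
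$$\sum_xp(a,b|x,y)=\sum_yp(a,b|x,y)=\frac14$$
for all values of the remaining variables, $\Gamma$ is unital and its dual is no-signalling.

Suppose that $\Gamma$ has the form \eqref{eq_EF} with $E$ and $F$ bistochastic. For $i,j\in\bb Z_2$, let $a=(0,i)$ and $b=(0,j)$, and set
$$A_i=\sum_x(-1)^{x_1}E_{x,x,a,a},\qquad B_j=\sum_y(-1)^{y_1}F_{y,y,b,b}.$$
These are self-adjoint contractions, each $A_i$ commutes with each $B_j$, and $\langle A_iB_j\xi,\xi\rangle=(-1)^{ij}$. Hence
$$4=\sum_{i,j}(-1)^{ij}\langle A_iB_j\xi,\xi\rangle\leq\|(B_0+B_1)\xi\|+\|(B_0-B_1)\xi\|\leq2\sqrt2,$$
a contradiction.
\end{proof}

In particular, a unital local correlation need not be a local bicorrelation. The assertion of \cite[Remark 5.3]{bic}, which we have not used, thus needs an additional hypothesis; by Corollary \ref{c_unital}, concurrency is sufficient.

\end{document}
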